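\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\He}{He}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cosine Universality via log-concavity]{Cosine Universality for even entire functions via log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campbell, O'Rourke, and Renfrew [arXiv:2410.06403] proved the Cosine Universality conjecture of Farmer and Rhoades for even real entire functions of order less than $2$ whose roots are real and have a regularly varying counting function. Their argument combines a saddle point analysis with finite free probability. We give a short proof of the same theorem, with the same hypotheses and scaling, which uses neither. The product rule and the log-concavity of the Taylor coefficients locate each ratio of consecutive coefficients, and the theorem can then be read off from the power series. Laguerre Universality is an immediate consequence. We also recover Hermite Universality, with an error of order $n^{-1/2}$, and determine exactly how far regular variation can be weakened in the cosine limit.
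\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

By Rolle's theorem, the derivative of a polynomial with real roots again has real roots, and an observation going back to Riesz says that these are spaced more evenly than the original ones. An entire function with infinitely many real roots can be differentiated indefinitely, so one may ask whether its roots end up evenly spaced.

For a large class of even functions, Campbell, O'Rourke, and Renfrew \cite{COR} showed that they do. The purpose of this paper is to give an elementary proof of their theorem.

\subsection{Universal limits of differentiation}

Let $f$ be a real entire function whose roots are real and sufficiently regularly distributed. The \emph{Cosine Universality} conjecture of Farmer and Rhoades \cite{FR} (see also \cite{Berry,Farmer}) predicts that there are real sequences $A_n,B_n,\kappa_n,D_n$, the last one bounded, for which
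\[
A_ne^{B_nz}f^{(n)}(\kappa_nz+D_n)\longrightarrow\cos(\pi z).
\]

The proof for even $f$ in \cite{COR} has three stages. A saddle point analysis of Cauchy's integral gives the asymptotic ratio of consecutive Taylor coefficients. Finite free cumulants and convolutions then give a law of large numbers and a Poisson limit theorem, which identify the limits of certain Jensen polynomials. Finally, Karamata's representation theorem controls the tail of the power series.

Our proof rests on one exact inequality instead. If $\prod_j(1+z/r_j)=\sum_ke_kz^k$ with $r_j>0$, and $q_k=e_{k-1}/e_k$, then
\begin{equation}\label{eq:intro}
\sum_j\frac{q_k}{q_k+r_j}\;\le\;k\;\le\;\sum_j\frac{q_{k+1}}{q_{k+1}+r_j}.
\end{equation}
This follows in a few lines from the product rule, and it replaces the first stage. The coefficients of $f^{(2n)}$ are explicit in terms of the $q_k$, so the second stage is not needed. Since $q_k$ increases with $k$, the third stage reduces to the binomial series.

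\subsection{Jensen polynomials and universality}

For an even entire function, write
\begin{equation}\label{eq:series}
f(z)=\sum_{k=0}^\infty\gamma_{2k}\frac{z^{2k}}{(2k)!}=\sum_{k=0}^\infty\eta_k\frac{z^{2k}}{k!}.
\end{equation}
The even Jensen polynomials of $f$ with shift $n$, and the unshifted even Jensen polynomials of $f^{(2n)}$, are respectively
\begin{equation}\label{eq:JW}
J_{d,n}(z)=\sum_{k=0}^d\binom dk\eta_{n+k}z^k,\qquad
W_{d,n}(z)=\sum_{k=0}^d\frac{(d)_k}{(2k)!}\gamma_{2(n+k)}z^k,
\end{equation}
where $(x)_k=x(x-1)\cdots(x-k+1)$. Prompted by the work of Griffin, Ono, Rolen, and Zagier \cite{GORZ}, Farmer \cite{Farmer} conjectured that $J_{d,n}$ converges after an affine change of variable to
\[
\He_d(z)=\sum_{0\le k\le d/2}\frac{(-1)^k(d)_{2k}}{2^kk!}z^{d-2k}.
\]
This is \emph{Hermite Universality}. Its companion \emph{Laguerre Universality}, introduced in \cite{COR}, is the convergence of $W_{d,n}$, after rescaling, to
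\[
L_d^{(-1/2)}(z)=\sum_{k=0}^d\frac{(-1)^k(d-\frac12)_{d-k}}{k!(d-k)!}z^k.
\]
Both are proved in \cite{COR}, and we reprove them here. The limit theorems of \cite{COR} for general sequences of polynomials play no role in our arguments, and we do not revisit them.

Section \ref{sec:main} states the results and discusses earlier work. Section \ref{sec:background} recalls the classical facts we use. Sections \ref{sec:cosine} and \ref{sec:lemma} contain the entire proof of Cosine and Laguerre Universality. The remaining two theorems are proved in Section \ref{sec:further}, and Section \ref{sec:examples} gives examples.

\subsection{Notation}

Roots are counted with multiplicity. For positive sequences, $u_n\sim v_n$ means $u_n/v_n\to1$, and $u_n\lesssim v_n$ means $u_n=O(v_n)$. Implied constants may depend on $f$, on $d$, and on the compact set under consideration.

\section{Main results}\label{sec:main}

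\subsection{Universality of entire functions and Jensen polynomials}

Let $n_+(r)$ count the roots of $f$ in $[0,r]$, and put $n_+^{-1}(y)=\inf\{r>0:n_+(r)\ge y\}$. The hypothesis and the scaling below are those of \cite{COR}.

\begin{assumption}\label{assump}
The function $f$ is even, entire of order less than $2$, and real on $\R$. All of its roots are real, and for some $\alpha\in(0,2)$,
\begin{equation}\label{eq:RV}
\lim_{r\to\infty}\frac{n_+(xr)}{n_+(r)}=x^\alpha\qquad\text{for all }x>0.
\end{equation}
\end{assumption}

For such $f$, set
\begin{equation}\label{eq:an}
K_\alpha=\frac{\pi\alpha/2}{\sin(\pi\alpha/2)},\qquad
a_n=\left[\frac1{2n}\,n_+^{-1}\Bigl(\frac n{K_\alpha}\Bigr)\right]^2.
\end{equation}
The main theorem is the following.

\begin{theorem}[Cosine Universality, {\cite[Theorem 2.2]{COR}}]\label{thm:cos}
Under Assumption \ref{assump},
\begin{equation}\label{eq:cos}
\lim_{n\to\infty}\frac{f^{(2n)}(\sqrt{a_n}\,z)}{f^{(2n)}(0)}=\cos z
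\end{equation}
uniformly on compact subsets of $\C$.
\end{theorem}

\begin{remark}
Before \cite{COR}, the cosine limit was obtained by Ki \cite{Ki} for the Riemann $\Xi$-function, by Gunns and Hughes \cite{GH} for the extended Selberg class, and by Pemantle and Subramanian \cite{PS} for a function with Poisson distributed roots. The saddle point argument of \cite{COR} is modeled on the last of these. More recently, Campbell and Jalowy \cite{CJ} used saddle points to obtain cosine asymptotics for Appell polynomials.

The inequality \eqref{eq:intro} is not new. It is a form of Darroch's rule \cite{Darroch} that the mode of a sum of independent Bernoulli variables lies within $1$ of the mean. Samuels \cite{Samuels} proved closely related results, and Pitman \cite{Pitman} explains the consequences for coefficients of real-rooted polynomials. We include a full proof, by the device of omitting one factor, which is familiar in that literature. What we add is the observation that this inequality suffices for Theorem \ref{thm:cos}.
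\end{remark}

\begin{theorem}[Laguerre Universality, {\cite[Theorem 2.4]{COR}}]\label{thm:lag}
Under Assumption \ref{assump}, for each $d\in\N$,
\[
\lim_{n\to\infty}\frac{W_{d,n}(a_nz)}{\gamma_{2n}}=4^d\frac{(d!)^2}{(2d)!}L_d^{(-1/2)}\Bigl(\frac z4\Bigr)
\]
uniformly on compact subsets of $\C$. The limit is the unshifted even Jensen polynomial of $\cos z$ of degree $d$.
\end{theorem}

\begin{theorem}[Hermite Universality, cf.\ {\cite[Theorem 2.6]{COR}}]\label{thm:herm}
Let $f$ satisfy Assumption \ref{assump} and fix $d\in\N$. With $m=n+d$, put
\[
b_n=-\frac{\eta_{m-1}}{\eta_m},\qquad c_n=\Bigl(\frac{\eta_{m-1}}{\eta_m}\Bigr)^2-\frac{\eta_{m-2}}{\eta_m}.
\]
Then $c_n>0$ for large $n$ and, uniformly on compact subsets of $\C$,
\[
\frac{c_n^{-d/2}}{\eta_m}J_{d,n}(\sqrt{c_n}\,z+b_n)=\He_d(z)+O(n^{-1/2}).
\]
\end{theorem}

\begin{remark}
These are the sequences $b_n,c_n$ of \cite{COR}, written in terms of $\eta_k$. The normalizing factor is printed there as $\gamma_{2m}$, but comparing leading coefficients shows that $\eta_m$ is meant. The rate $n^{-1/2}$ was observed numerically by Farmer \cite[Section 5]{Farmer}, and \cite{COR} notes that it can be proved under stronger hypotheses. Here Assumption \ref{assump} is enough.
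\end{remark}

\subsection{Beyond regular variation}

The authors of \cite{COR} raise the possibility of weakening \eqref{eq:RV}, and the problem of finding the scale in that case. Our proof settles both points.

Let $f$ be even, entire of order less than $2$, and real on $\R$, with infinitely many roots, all real. Let $2\ell\ge0$ be the multiplicity of the root at $0$, and let $r_1\le r_2\le\cdots$ be the squares of the positive roots. For $t\ge0$ define
\begin{equation}\label{eq:mu}
\mu(t)=\ell+\sum_{j=1}^\infty\frac t{t+r_j},\qquad V(t)=t\mu'(t)=\sum_{j=1}^\infty\frac{tr_j}{(t+r_j)^2}.
\end{equation}
The function $\mu$ is an increasing concave bijection from $[0,\infty)$ to $[\ell,\infty)$.

\begin{theorem}\label{thm:iff}
For $f$ as above, \eqref{eq:cos} holds locally uniformly for some sequence $a_n>0$ if and only if $V(t)\to\infty$ as $t\to\infty$. In that case one may take $a_n=\mu^{-1}(n)/(2n)^2$.
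\end{theorem}

\begin{remark}
The condition $V\to\infty$ is Hayman's criterion \cite[Theorem XI]{Hayman} for his saddle point asymptotics to apply to a product of genus zero with negative roots; see \cite{IK} for a recent use. Hayman's theory offers another route to the coefficient ratios, but we do not rely on it.
\end{remark}

\section{Background on real-rooted functions}\label{sec:background}

Let $f$, $\ell$ and $r_j$ be as in \eqref{eq:mu}. This covers Assumption \ref{assump}, because \eqref{eq:RV} forces $n_+$ to be unbounded. Since $f$ has order less than $2$, we have $\sum_j1/r_j<\infty$. Pairing opposite roots in Hadamard's factorization and using evenness gives
\begin{equation}\label{eq:G}
f(z)=C\,G(-z^2),\qquad G(z)=z^\ell\prod_{j=1}^\infty\Bigl(1+\frac z{r_j}\Bigr)=\sum_{k=0}^\infty e_kz^k,
\end{equation}
with $C\ne0$ real. Here $e_k>0$ for $k\ge\ell$, and $e_k=0$ for $k<\ell$. We write
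\[
q_k=e_{k-1}/e_k\qquad(k>\ell).
\]

We quote two classical facts. The second is needed only for Theorem \ref{thm:herm}.

\begin{proposition}[Newton's inequalities, {\cite[\S2.22]{HLP}}]\label{prop:newton}
If a polynomial $\sum_kh_kz^k$ has nonnegative coefficients and only real roots, then $h_k^2\ge h_{k-1}h_{k+1}$ for all $k\ge1$.
\end{proposition}

Taking limits of partial products, the same holds for every product of the form \eqref{eq:G}. In particular, $q_k$ is nondecreasing.

\begin{proposition}[Jensen; see \cite{PolyaSchur,CC}]\label{prop:jensen}
If $\sum_k\eta_kz^k/k!$ is a locally uniform limit of real polynomials with only real roots, then each polynomial $\sum_{k\le m}\binom mk\eta_kz^k$ has only real roots or vanishes identically.
\end{proposition}

\section{Proofs of Theorems \ref{thm:cos} and \ref{thm:lag}}\label{sec:cosine}

All the information we need about the coefficients is in the next lemma, which is proved in Section \ref{sec:lemma}.

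\begin{lemma}\label{lem:ratio}
Let $f$ and $G$ be as in \eqref{eq:G}.
\begin{enumerate}
\item[(i)] For every $k>\ell$, we have $\mu(q_k)\le k\le\mu(q_{k+1})$.
\item[(ii)] If Assumption \ref{assump} holds and $k_n$ are integers with $k_n/n\to\theta\in(0,\infty)$, then $q_{k_n}\sim\theta^{2/\alpha}(2n)^2a_n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:cos}]
For $n\ge\ell$, differentiating $f(z)=C\sum_k(-1)^ke_kz^{2k}$ gives
\begin{equation}\label{eq:Fn}
\frac{f^{(2n)}(\sqrt{a_n}\,z)}{f^{(2n)}(0)}=\sum_{k=0}^\infty(-1)^kA_{k,n}z^{2k},\qquad
A_{k,n}=\binom{2n+2k}{2k}\prod_{i=1}^k\frac{a_n}{q_{n+i}}.
\end{equation}
By Lemma \ref{lem:ratio}(ii) with $\theta=1$,
\begin{equation}\label{eq:key}
q_{n+i}\sim(2n)^2a_n\qquad\text{for each fixed }i\ge1.
\end{equation}
Hence $A_{k,n}\to1/(2k)!$ for each $k$.

It remains to dominate the series. For large $n$ we have $q_{n+i}\ge q_{n+1}\ge n^2a_n$ for all $i\ge1$. So for fixed $R>0$ and large $n$,
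\[
\sum_{k=0}^\infty A_{k,n}(2R)^{2k}\le\sum_{j=0}^\infty\binom{2n+j}{j}\Bigl(\frac{2R}n\Bigr)^j=\Bigl(1-\frac{2R}n\Bigr)^{-2n-1}\longrightarrow e^{4R}.
\]
Thus $A_{k,n}R^{2k}\le2e^{4R}4^{-k}$ for all $k$ once $n$ is large. By dominated convergence, the series \eqref{eq:Fn} tends to $\cos z$ uniformly on $|z|\le R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lag}]
By \eqref{eq:JW} and \eqref{eq:Fn},
\[
\frac{W_{d,n}(a_nz)}{\gamma_{2n}}=\sum_{k=0}^d(d)_k(-1)^kA_{k,n}z^k\longrightarrow\sum_{k=0}^d\frac{(d)_k}{(2k)!}(-z)^k,
\]
which is the even Jensen polynomial of $\cos z$. It equals the stated multiple of $L_d^{(-1/2)}(z/4)$ because $(d-\frac12)_{d-k}=4^{k-d}\frac{(2d)!\,k!}{d!\,(2k)!}$.
\end{proof}

\section{Proof of Lemma \ref{lem:ratio}}\label{sec:lemma}

\begin{proof}[Proof of (i)]
The factor $z^\ell$ shifts both the index $k$ and the function $\mu$ by $\ell$, so we may assume $\ell=0$. Fix $j$ and omit the $j$th factor, writing
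\[
G(z)=\Bigl(1+\frac z{r_j}\Bigr)\sum_{k=0}^\infty h_{k,j}z^k.
\]
Put $p_{0,j}=0$ and $p_{k,j}=h_{k-1,j}/h_{k,j}$ for $k\ge1$. By Newton's inequalities, $p_{k,j}$ is nondecreasing in $k$. Comparing coefficients gives $e_k=h_{k,j}(r_j+p_{k,j})/r_j$, and therefore
\[
q_k=\frac{r_j}{r_j+p_{k,j}}\,p_{k,j}+\frac{p_{k,j}}{r_j+p_{k,j}}\,p_{k-1,j}.
\]
So $q_k$ lies between $p_{k-1,j}$ and $p_{k,j}$. Using this for $k$ and for $k+1$, we get
\begin{equation}\label{eq:sandwich}
q_k\le p_{k,j}\le q_{k+1}\qquad\text{for all }j,k\ge1.
\end{equation}
By the product rule, the coefficient of $z^{k-1}$ in $G'$ is $ke_k=\sum_jh_{k-1,j}/r_j$. Dividing by $e_k$ gives
\[
k=\sum_{j=1}^\infty\frac{p_{k,j}}{p_{k,j}+r_j}.
\]
As $t/(t+r_j)$ increases with $t$, \eqref{eq:sandwich} places this sum between $\mu(q_k)$ and $\mu(q_{k+1})$.
\end{proof}

\begin{proof}[Proof of (ii)]
We first compare $\mu$ with $n_+$. This is a standard Abelian computation (see \cite{BGT}), which also occurs in \cite{COR}. Summing $t^2/(t^2+r_j)=\int_{r_j/t^2}^\infty(1+u)^{-2}\,du$ over $j$ gives
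\begin{equation}\label{eq:abel}
\frac{\mu(t^2)+\ell}{n_+(t)}=\int_0^\infty\frac{n_+(t\sqrt u)}{n_+(t)}\,\frac{du}{(1+u)^2}\longrightarrow\int_0^\infty\frac{u^{\alpha/2}\,du}{(1+u)^2}=K_\alpha
\end{equation}
as $t\to\infty$. To justify the limit, fix $\beta\in(\alpha,2)$. By \eqref{eq:RV}, $n_+(2r)\le2^\beta n_+(r)$ for all large $r$. Iterating this and using monotonicity, $n_+(t\sqrt u)/n_+(t)\le1+4u^{\beta/2}$ for all $u>0$ once $t$ is large. So dominated convergence applies.

Now let $t_n=\sqrt{q_{k_n}}$. By (i), $k_n-1\le\mu(t_n^2)\le k_n$ for large $n$. Hence $t_n\to\infty$, and \eqref{eq:abel} and \eqref{eq:RV} give
\[
n_+(xt_n)\sim\theta x^\alpha\,n/K_\alpha\qquad\text{for each }x>0.
\]
If $0<x<\theta^{-1/\alpha}<y$, it follows that $n_+(xt_n)<n/K_\alpha<n_+(yt_n)$ for large $n$, and so
\[
xt_n\le n_+^{-1}(n/K_\alpha)=2n\sqrt{a_n}\le yt_n.
\]
Letting $x$ and $y$ tend to $\theta^{-1/\alpha}$ proves (ii).
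\end{proof}

This completes the proofs of Theorems \ref{thm:cos} and \ref{thm:lag}.

\section{Proofs of Theorems \ref{thm:herm} and \ref{thm:iff}}\label{sec:further}

\subsection{Proof of Theorem \ref{thm:herm}}

The polynomial $J_{d,n}$ is a multiple of the $n$th derivative of $J_{m,0}$. We show that no single root of $J_{m,0}$ contributes much to the variance of its roots. The passage from this to $\He_d$ is the mechanism behind the central limit theorems of \cite{HS,COR}; see also \cite{Campbell}.

To bound the largest root we use the barrier argument of Batson, Marcus, Spielman, and Srivastava \cite{BSS,MSS}; see \cite[Section 3]{Rav} for an exposition. We include the short proof.

\begin{lemma}\label{lem:barrier}
Let $P$ be a real polynomial whose roots are all positive, and let $\phi=-P'(0)/P(0)$. For $0\le k<\deg P$, every root of $P^{(k)}$ exceeds $k/\phi$.
\end{lemma}

\begin{proof}
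Call $w\in\R$ a \emph{barrier} for a real-rooted polynomial $Q$ if all roots $w_i$ of $Q$ exceed $w$ and $-Q'(w)/Q(w)=\sum_i1/(w_i-w)\le\phi$. Then $0$ is a barrier for $P$. It suffices to show that if $w$ is a barrier for $Q$ and $\deg Q\ge2$, then $v=w+1/\phi$ is a barrier for $Q'$.

Each term $1/(w_i-w)$ is strictly less than $\phi$, so $v$ lies to the left of the roots of $Q$, and hence of those of $Q'$. Put $s_i=1/(w_i-v)>0$ and $S=\sum_is_i$. The hypothesis on $w$ reads $\sum_is_i/(\phi+s_i)\le1$. By the Cauchy--Schwarz inequality,
\[
S^2\le\sum_i\frac{s_i}{\phi+s_i}\,\sum_is_i(\phi+s_i)\le\phi S+\sum_is_i^2.
\]
Therefore $-Q''(v)/Q'(v)=(S^2-\sum_is_i^2)/S\le\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:herm}]
Take $m=n+d$ large, and write $b=b_n$ and $c=c_n$. We have $\eta_k=C(-1)^kk!\,e_k$. By Proposition \ref{prop:jensen} and the alternation of signs, $J_{m,0}$ has real roots $0\le\lambda_{1,m}\le\dots\le\lambda_{m,m}$, exactly $\ell$ of which vanish. Reversing the coefficients of $J_{m,0}/\eta_m$ gives
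\begin{equation}\label{eq:E}
E_m(w):=\prod_{i=1}^m(1-\lambda_{i,m}w)=\sum_{j=0}^m\frac{e_{m-j}}{e_m}\frac{(-w)^j}{j!},\qquad\text{so}\qquad E_m'=-q_mE_{m-1}.
\end{equation}
The coefficients of $w$ and $w^2$ show that $\sum_i\lambda_{i,m}=q_m$ and $\sum_i\lambda_{i,m}^2=q_m^2-q_mq_{m-1}$. Since $b=q_m/m$ and $c=b^2-q_mq_{m-1}/(m)_2$, this says that
\begin{equation}\label{eq:moments}
\sum_{i=1}^m(\lambda_{i,m}-b)=0,\qquad\sum_{i=1}^m(\lambda_{i,m}-b)^2=m(m-1)c.
\end{equation}

\emph{The roots are $O(b)$.} The polynomial $E_{2m}$ has degree $2m-\ell$ and positive roots, and $E_m$ is a multiple of its $m$th derivative. Lemma \ref{lem:barrier} with $\phi=q_{2m}$, followed by Lemma \ref{lem:ratio}(ii), gives
\[
\lambda_{m,m}\le q_{2m}/m\sim2^{2/\alpha}b.
\]

\emph{The variance is large.} Let $k=\lfloor m/2\rfloor$. By \eqref{eq:E} and Rolle's theorem, the $j$th largest root of $E_k$ is at most the $j$th largest root of $E_m$. Taking reciprocals gives $\lambda_{i,m}\le\lambda_{i,k}$ for $\ell<i\le k$, and both sides vanish for $i\le\ell$. By Lemma \ref{lem:ratio}(ii), we therefore have
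\[
\sum_{i=1}^k(b-\lambda_{i,m})\ge kb-q_k\sim\bigl(1-2^{1-2/\alpha}\bigr)kb.
\]
The constant is positive because $\alpha<2$. The Cauchy--Schwarz inequality and \eqref{eq:moments} now give $m(m-1)c\gtrsim mb^2$. In particular $c>0$.

\emph{The limit.} Put $y_i=(\lambda_{i,m}-b)/\sqrt{m(m-1)c}$. We have shown that $\sum_iy_i=0$, $\sum_iy_i^2=1$, and $\max_i|y_i|=O(m^{-1/2})$. Expanding the logarithm, uniformly for $|w|\le1$,
\[
\sum_{j=0}^mu_jw^j:=\prod_{i=1}^m(1-y_iw)=e^{-w^2/2}+O(m^{-1/2}).
\]
By Cauchy's estimates, $u_j$ is within $O(m^{-1/2})$ of the coefficient of $w^j$ in $e^{-w^2/2}$. On the other hand,
\[
\frac{c^{-m/2}}{\eta_m}J_{m,0}(\sqrt c\,z+b)=\sum_{j=0}^mu_j\bigl(m(m-1)\bigr)^{j/2}z^{m-j}.
\]
Differentiating $n$ times and using $J_{d,n}=\frac{d!}{m!}J_{m,0}^{(n)}$, we obtain
\[
\frac{c^{-d/2}}{\eta_m}J_{d,n}(\sqrt c\,z+b)=\sum_{j=0}^du_j\frac{(m(m-1))^{j/2}}{(m)_j}(d)_jz^{d-j}=\He_d(z)+O(m^{-1/2}).\qedhere
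\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:iff}}

\begin{proof}
The proof of Theorem \ref{thm:cos} used Assumption \ref{assump} only through \eqref{eq:key}, so \eqref{eq:key} implies \eqref{eq:cos} for any sequence $a_n>0$. Conversely, \eqref{eq:cos} implies $A_{k,n}\to1/(2k)!$ for all $k$, and taking ratios gives \eqref{eq:key}. So the two statements are equivalent.

Suppose $V\to\infty$, and let $\sigma_n=\mu^{-1}(n)$. For $n>\ell$ and $i\ge1$, Lemma \ref{lem:ratio}(i) gives $\sigma_n\le q_{n+i}\le\sigma_{n+i}$. Moreover,
\[
i=\int_{\sigma_n}^{\sigma_{n+i}}V(t)\,\frac{dt}t\ge\log\frac{\sigma_{n+i}}{\sigma_n}\,\inf_{t\ge\sigma_n}V(t).
\]
Hence $q_{n+i}\sim\sigma_n$ for fixed $i$, which is \eqref{eq:key} with $a_n=\sigma_n/(2n)^2$.

Now suppose \eqref{eq:key} holds, so that $q_{n+4}/q_{n+1}\to1$. For $t\in[q_{n+1},q_{n+2}]$, Lemma \ref{lem:ratio}(i) and the concavity of $\mu$ give
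\[
1\le\mu(q_{n+4})-\mu(t)\le\mu'(t)(q_{n+4}-t)\le V(t)\Bigl(\frac{q_{n+4}}{q_{n+1}}-1\Bigr).
\]
These intervals cover a half-line, since $q_n\to\infty$ by the same lemma. Hence $V(t)\to\infty$.
\end{proof}

\section{Examples}\label{sec:examples}

The function $f(z)=\cos z$ provides a check on the constants. Here $G(z)=\cosh\sqrt z$, so $q_k=2k(2k-1)$ and $\mu(t)=\frac12\sqrt t\tanh\sqrt t$. Thus $\mu(q_k)=k-\frac14+o(1)$, in agreement with Lemma \ref{lem:ratio}(i). Also $n_+(r)\sim r/\pi$ and $K_1=\pi/2$, so $a_n\to1$.

Each root of $f$ in $(r,2r]$ contributes at least $4/25$ to $V(r^2)$. By Theorem \ref{thm:iff}, the cosine limit therefore holds whenever $n_+(2r)-n_+(r)\to\infty$. This applies to $f(z)=\prod_{j\ge1}(1-e^{-2\sqrt j}z^2)$, which has order $0$ and does not satisfy Assumption \ref{assump}.

In the other direction, for $f(z)=\prod_{j\ge1}(1-4^{-j}z^2)$ we have
\[
V(t)\le\sum_{j\ge1}\min(t/4^j,\,4^j/t)\le8/3.
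\]
So \eqref{eq:cos} fails for this function, whatever scale is chosen.

\end{document}
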